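\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\def\C{\mathbb C}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cP{\mathcal P}\def\cU{\mathcal U}\def\cI{\mathcal I}\def\cS{\mathcal S}
\def\bA{\mathbf A}\def\bB{\mathbf B}\def\bD{\mathbf D}\def\bE{\mathbf E}
\def\bJ{\mathbf J}\def\bK{\mathbf K}\def\bM{\mathbf M}\def\bQ{\mathbf Q}
\def\bT{\mathbf T}\def\bX{\mathbf X}\def\bZ{\mathbf Z}
\def\bfB{\bar{\mathbf B}}\def\bfC{\bar{\mathbf C}}
\def\ord{\operatorname{ord}}
\def\sfactor#1#2{\genfrac[]{0pt}{}{#1}{#2}}

\title{Completeness of the Bethe Ansatz and All Eigenvectors of the
Superintegrable Chiral Potts Transfer Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Earlier works have constructed the ground state sector eigenvectors of the
superintegrable chiral Potts transfer matrix from a loop subalgebra of the
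$\tau_2$ model. Extensions to the other sectors have relied on the
completeness of the Bethe Ansatz, on the size of the $\tau_2$ degeneracies,
and on the simplicity of the roots of the Drinfeld polynomials. We prove all
three, for every number of states $N$, length $L$, charge $Q$ and skew boundary
condition. Each eigenspace of $\tau_2$ contains a nonzero Bethe vector and has
dimension exactly $2^m$, where $m$ is the degree of its Drinfeld polynomial.
The $m$ roots are simple and negative, and the Onsager algebra acts
irreducibly. On each eigenspace the chiral Potts transfer matrix is a tensor
product of $m$ explicit $2\times2$ matrices. This gives all its eigenvectors,
and shows that the joint spectrum of the homogeneous model is simple. The
action of the loop subalgebra is also found on the whole space.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
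\section{Introduction}

The superintegrable case of the chiral Potts model \cite{BPA} carries a
representation of the Onsager algebra, generated by the two terms of the
quantum chain of von Gehlen and Rittenberg \cite{vGR}. Albertini, McCoy and
Perk \cite{AMP} and Baxter \cite{Bax89,Bax93} used functional relations to
find the form of the transfer matrix eigenvalues. These fall into Ising-like
families, each labeled by a solution of Bethe equations and governed by one
polynomial, now called the Drinfeld polynomial. Tarasov \cite{Tara} obtained
the Bethe equations from the algebraic Bethe Ansatz for the $\tau_2$ model
\cite{BS,BBP}. As the spectrum of that model is degenerate, further work is
needed to get chiral Potts eigenvectors.

For periodic boundary conditions and $L$ a multiple of $N$, Au-Yang and Perk
did this in the ground state sectors, which have no Bethe roots, first for
$Q=0$ \cite{APsu2} and then for $Q\ne0$ \cite{APsu4}.\footnote{We quote
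equations of \cite{APsu4} with the prefix IV.} They conjectured the Serre
relations for their loop generators in \cite{APsu4} and proved them later
\cite{APserre,APcsos}. The dimension of the two $\tau_2$ eigenspaces
concerned was inferred in \cite{APsu4} from small systems.

Outside the ground state sectors the closest works are those of Nishino and
Deguchi \cite{NiDe} and Roan \cite{Roan05,Roan10}. In \cite{NiDe} regular
Bethe vectors in a certain sector are shown to be of highest weight for the
loop algebra. To identify the spaces they generate, completeness of the Bethe
Ansatz and distinctness of the roots are assumed. In \cite{Roan10}
eigenvectors are constructed in all sectors, starting from the degeneracy $2^m$
read off from the functional relations. Those relations restrict the
eigenvalues, but do not say which solutions occur, or how often. For $N=3$,
counting rules which give the right total were found in \cite{DKM}. As far as
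we know, these assumptions have not been proved.

Here we prove them, and so extend the result of \cite{APsu4} to all
eigenvectors, for all $L$ and all skew boundary conditions. Our starting point
is the linear system for scalar products of Belliard and Slavnov \cite{BeSl}.
They solved it when its corank is one. We solve it at a root of unity, where
the corank is larger and accounts for the degeneracy. The idea of using
self-adjointness to exclude multiple solutions is taken from Mukhin, Tarasov
and Varchenko \cite{MTV}. We also use the Wronskian of two solutions of Baxter's
equation, as in \cite{PrSt}, and a small twist to split the degeneracy, as
in \cite{MLP}.

\subsection{Preliminaries}

Let $N,L\ge2$, $\omega=e^{2\pi i/N}$ and $z=t^N$. Congruences are modulo $N$,
and $(j)_N$ is the residue of $j$ in $\{0,\dots,N-1\}$. The space $V$ has the
orthonormal basis $|n\rangle=|n_1,\dots,n_L\rangle$, $0\le n_j\le N-1$, and
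$|\Omega\rangle=|0,\dots,0\rangle$. The operator $\bZ_j$ multiplies by
$\omega^{n_j}$, and $\bX_j$ raises $n_j$ cyclically. As in \cite{APsu4}, the
monodromy matrix is
\begin{equation}
\begin{pmatrix}\bA(t)&\bB(t)\\ \mathbf C(t)&\bD(t)\end{pmatrix}
=\mathbf U_1(t)\cdots\mathbf U_L(t),\quad
\mathbf U_j(t)=\begin{pmatrix}1-\omega t\bZ_j&-\omega t(1-\bZ_j)\bX_j\\
\bX_j^{-1}(1-\bZ_j)&\omega(\bZ_j-t)\end{pmatrix},
\label{mono}
\end{equation}
with $\bB(t)=\sum_{i=1}^L(-\omega t)^i\bB_i$. For $\alpha,\beta\in\{0,1\}$, the
$(\alpha,\beta)$ entry of $\mathbf U_j$ takes $n'_j=n_j+\alpha-\beta$ to $n_j$
with the weight
\begin{equation}
U_{\alpha\beta}(n_j)=(-\omega t)^\beta-(-1)^\beta\omega^{n_j+1}t^{1-\alpha},
\label{weight}
\end{equation}
which vanishes if $n'_j$ is out of range. Let $\bM$ multiply $|n\rangle$ by
$\sum_jn_j$, let $V_M$ be its eigenspaces, and let
$\cH_r=\bigoplus_{M\equiv r}V_M$.

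The sector $(r,Q)$ has spins $\sigma_j\in\mathbb Z_N$ with
$\sigma_{L+1}=\sigma_1-r$ and spin shift eigenvalue $\omega^Q$. Its wave
functions are $\kappa^{\sigma_1}\psi(n)$, with $n_j=(\sigma_j-\sigma_{j+1})_N$
and $\kappa=\omega^{-Q}$, so that we identify it with $\cH_r$. There we have
\begin{equation}
\tau_2(t)=\bA(t)+\kappa\bD(t),\qquad
\rho=\kappa\omega^{r+L}=\omega^c,\qquad c=(r+L-Q)_N.
\label{tau2}
\end{equation}
At times we shall allow any $\kappa$ with $|\kappa|=1$, keeping
$\rho=\kappa\omega^{r+L}$. The operator $\bK$ dual to $\bM$ multiplies
$\prod_j\omega^{k_j\sigma_j}$, $0\le k_j\le N-1$, by $\sum_jk_j$. Up to
normalization, a constant and transposition, the Hamiltonian of \cite{vGR} is
$\bM+k'\bK$.

For vertical rapidities related by
$(x_{p'},y_{p'},\mu_{p'})=(y_p,x_p,1/\mu_p)$, the Boltzmann weights of
\cite{BPA} read
\[
W(n)=\gamma^n\prod_{i=1}^n\frac{\omega y-\omega^i}{1-\omega^ix},\qquad
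\overline W(n)=\gamma^{-n}\prod_{i=1}^n\frac{\omega-\omega^ix}{\omega y-\omega^i},
\]
where $x=x_q/y_p$, $y=y_q/(\omega x_p)$ and $\gamma=\mu_px_p/(\mu_qy_p)$. With
$X=x^N$ and $Y=y^N$ we have $\gamma^N=(1-X)/(Y-1)$. The transfer matrix
$\mathcal T$ takes spins $\eta$ to spins $\sigma$ with weight
$\prod_jW(\eta_j-\sigma_j)\overline W(\eta_{j+1}-\sigma_j)$. Multiplying out
the two weights that meet at $\sigma_j$, we find
\begin{gather}
\mathcal T=\Big(\frac{1-x}{1-X}\Big)^{L}\,\bT(x,y)\,\gamma^{\bM},\qquad
\langle n|\bT(x,y)|n'\rangle
=\sum_h\kappa^{-h_1}\prod_{j=1}^L\phi_{n'_j}(\omega^{-h_j};x,y),
\label{T}\\
\phi_n(u;x,y)=u\prod_{i=1}^n(y-\omega^{-i}u)\prod_{i=1}^{N-1-n}(1-\omega^ixu).
\label{phi}
\end{gather}
The sum is over $0\le h_j\le N-1$ with $h_{L+1}=h_1$ and
$h_j-h_{j+1}\equiv n_j-n'_j$.

\subsection{Statement of the result}

We call a polynomial $\tau(t)$ of degree at most $L$ \emph{admissible} if
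$\tau(0)=1+\rho$ and its coefficient of $t^L$ is
$(-\omega)^L(\omega^r+\kappa)$. By (\ref{mono}), every eigenvalue of
$\tau_2(t)$ on $\cH_r$ is admissible. To such a $\tau$ we attach Baxter's
difference operator
\begin{equation}
\cD p(t)=(1-\omega t)^Lp(\omega t)+\rho(1-t)^Lp(t/\omega)-\tau(t)p(t).
\label{D}
\end{equation}
It commutes with multiplication by $z$, and
\begin{equation}
\cD t^j=(\omega^j-1)(1-\rho\omega^{-j})\,t^j+\dots
+(-\omega)^L(\omega^j-\omega^r)(1-\kappa\omega^{-j})\,t^{j+L}.
\label{indicial}
\end{equation}

Let $\kappa=\omega^{-Q}$. Suppose $\cD G=0$ has a nonzero polynomial solution,
and take one of least degree, $G(t)=t^aF(t)$ with $F(0)=1$. From
(\ref{indicial}), $a$ is $0$ or $c$, and $\deg G\equiv r$ or $-Q$. Let $M_0$
and $K_0$ be the least integers $\ge\deg G$ with $M_0\equiv r$ and
$K_0\equiv-Q$. We define
\begin{gather}
e=(2a-c)_N,\qquad d=e-2a,\qquad Nm=(N-1)L-M_0-K_0-d,
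\label{m}\\
P(z)=\frac1N\sum_{k=0}^{N-1}
\frac{(\omega^kt)^{-e}(1-t^N)^L}{(1-\omega^kt)^LF(\omega^kt)F(\omega^{k-1}t)},
\label{P}\\
|G\rangle=\bB_1^{\,a}\,\bB_L^{\,M_0-\deg G}\prod_i\bB(t_i)|\Omega\rangle,
\label{bethe}
\end{gather}
where the $t_i$ are the zeros of $F$, counted with multiplicity.

\begin{theorem}
The following hold for all $N,L\ge2$ and every sector $(r,Q)$.
\begin{itemize}
\item[(i)] An admissible $\tau$ is an eigenvalue of $\tau_2$ if and only if
$\cD G=0$ has a nonzero polynomial solution. Then $F$ and $a$ are unique, and
$|G\rangle$ is a nonzero eigenvector.
\item[(ii)] $P$ is a polynomial of degree $m$, with simple negative roots
$z_j=-\xi_j^2$, $\xi_j>0$.
\item[(iii)] The eigenspace $\cE$ of $\tau$ has dimension $2^m$, and $\bM,\bK$
act on it irreducibly. It is unitarily identified with $(\C^2)^{\otimes m}$,
with $|G\rangle\propto|0\rangle^{\otimes m}$, in such a way that
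\begin{equation}
\bM=M_0+N\sum_{j=1}^m\pi_j,\qquad \bK=K_0+N\sum_{j=1}^m\pi'_j,
\label{MK}
\end{equation}
where, in the basis $|0\rangle,|1\rangle$ of the $j$th factor,
\[
\pi_j=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
\pi'_j=\frac1{1+\xi_j^2}\begin{pmatrix}\xi_j^2&\xi_j\\ \xi_j&1\end{pmatrix}.
\]
\item[(iv)] On $\cE$ we have
\begin{equation}
\bT(x,y)=N^Lx^d\,\frac{G(xy)}{G(1)}\bigotimes_{j=1}^mR_j,\qquad
R_j=\frac1{1-z_j}\begin{pmatrix}X-z_j&\xi_j(Y-1)\\ \xi_j(1-X)&Y-z_j\end{pmatrix}.
\label{product}
\end{equation}
\end{itemize}
\end{theorem}

For $r=0$, $L$ a multiple of $N$ and $0<Q<N$, the two ground state sectors of
\cite{APsu4} are $G=1$ and $G=t^{N-Q}$. The theorem gives each the dimension
$2^{(N-1)L/N-1}$ inferred there.

\subsection{Commutation and functional relations\label{comm}}

By the Yang--Baxter equation the $\tau_2(t)$ commute among themselves, and so
do the $\bB(t)$. Take distinct $x_0,\dots,x_M$, and let
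$v_k=\prod_{i\ne k}\bB(x_i)|\Omega\rangle$ and $p(t)=\prod_{i\ne0}(t-x_i)$. The
standard relations of the algebraic Bethe Ansatz \cite{Tara,APcsos} are
\begin{equation}
\bA(x_0)v_0=\sum_{k=0}^M\frac{(1-\omega x_k)^Lp(\omega x_k)}
{\prod_{i\ne k}(x_k-x_i)}v_k,\quad
\bD(x_0)v_0=\omega^{M+L}\sum_{k=0}^M\frac{(1-x_k)^Lp(x_k/\omega)}
{\prod_{i\ne k}(x_k-x_i)}v_k.
\label{ABA}
\end{equation}

Taking the adjoint of each entry of $\mathbf U_j(t)$ gives
$(\omega\bZ_j)^{-1}g\,\mathbf U_j(t')g^{-1}$, with $t'=\bar t/\omega$ and
$g=\left(\begin{smallmatrix}0&t'\\1&0\end{smallmatrix}\right)$. Hence, for
$|\kappa|=1$,
\begin{equation}
\tau_2(t)^\dagger=\rho^{-1}\tau_2(\bar t/\omega).
\label{herm}
\end{equation}
Thus $\rho^{-1/2}\tau_2(t)$ is hermitian for $t\in\omega^{-1/2}\mathbb R$, and
each $V_M$ has an orthonormal basis of common eigenvectors.

For any $\kappa$, let $\bQ_\kappa(x)$ be given by the sum in (\ref{T}) with
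$y=1$, but with the congruences replaced by the equalities
$h_j-h_{j+1}=n_j-n'_j$. In Appendix A we derive
\begin{align}
\tau_2(t)\bT(x,y)&=(1-\omega t)^L\bT(x,\omega y)+\rho(1-t)^L\bT(x,y/\omega),
\qquad t=xy,
\label{TQ}\\
\tau_2(t)\bQ_\kappa(t)&=\rho(1-\omega t)^L\bQ_\kappa(\omega t)
+(1-t)^L\bQ_\kappa(t/\omega),
\label{TQtw}
\end{align}
the first for $\kappa=\omega^{-Q}$ and the second for all $\kappa$. Acting on
$V_M$, $\bT$ has degree at most $M$ in $y$, and $\bQ_\kappa$ has degree at most
$(N-1)L-M$. Also $\bQ_\kappa(1)=N^L$, since
$\phi_n(\omega^{-h};1,1)=N\delta_{h,0}$.

For $\kappa=\omega^{-Q}$, $\bQ_\kappa(x)$ is the part of $\bT(x,1)$ that
conserves $\bM$. Indeed, nonzero terms at $y=1$ have $h_j+n'_j\le N-1$, so that
$n_j\ge h_j+n'_j-h_{j+1}$. If $\sum n_j=\sum n'_j$, these are all equalities.

For $u^N=1$ we have $\phi_n(u;x,1/x)=x^{-n}\sum_{i=0}^{N-1}x^iu^{i+1}$. With
$u=\omega^{\eta-\sigma}$, the last sum is the kernel that multiplies
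$\omega^{k\sigma}$ by $Nx^{N-1-k}$. Therefore
\begin{equation}
\bT(x,1/x)=N^Lx^{(N-1)L-\bK}\,x^{-\bM}.
\label{TK}
\end{equation}

The homogeneous model has $x_p=y_p$ and $\mu_p=1$. Its rapidity curve is
$(1-k')X=1-k'\gamma^N$, $(1-k')Y=1-k'\gamma^{-N}$, so that
\begin{equation}
k'(1-XY)=-(1-X)(1-Y).
\label{curve}
\end{equation}
By the star-triangle equation \cite{BPA,Bax93}, the matrices
$\bT\gamma^{\bM}$ on one such curve commute. Near $x=y=\gamma=1$, with
$\gamma=1+\epsilon$, we have $x=1-k'\epsilon/(1-k')+O(\epsilon^2)$ and
$xy=1+O(\epsilon^2)$. Expanding (\ref{TK}) we obtain
\begin{equation}
[\bT(x,y)\gamma^{\bM},\,\bM+k'\bK]=0.
\label{TH}
\end{equation}
Near that point $\bT$ is invertible, and (\ref{TQ}) expresses $\tau_2$ through
members of the commuting family. As a generic point $(x,y)$ lies on one of the
curves (\ref{curve}), $\tau_2(t)$ commutes with every $\bT(x,y)$, and by
(\ref{TK}) with $\bK$. These facts are well known \cite{BS,BBP,Roan05}.

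%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Eigenvectors of $\tau_2(t)$}

We first turn the eigenvalue problem into a problem of exterior algebra. We
then solve it, and prove part (i) of the theorem.

\subsection{Vectors as antisymmetric polynomials}

Complete strings annihilate $|\Omega\rangle$, that is
\begin{equation}
\bB(x)\bB(\omega x)\cdots\bB(\omega^{N-1}x)|\Omega\rangle=0.
\label{string}
\end{equation}
To see this, use (\ref{ABA}) with $p=t^N-x^N$. It shows that $\bA(t)$
multiplies this vector of $V_N$ by $(1-\omega t)^L$. But the off-diagonal part
of $\bA(t)$ strictly lowers $\sum_jjn_j$, and its diagonal elements
$\prod_j(1-\omega^{n_j+1}t)$ equal $(1-\omega t)^L$ only for $n=0$.

There are no other relations. Let $b(t)=\sum_{i=1}^Lb_it^i$, and let
$\mathcal R$ be the quotient of $\C[b_1,\dots,b_L]$ by the coefficients of
$z,\dots,z^L$ in $\prod_kb(\omega^kt)$. These $L$ forms of degree $N$ vanish
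together only at $b=0$. So $\mathcal R$ is a complete intersection. It has
dimension $N^L$, and every nonzero ideal contains its one-dimensional part of
degree $(N-1)L$ \cite[ch.~21]{Eis}. By (\ref{string}), substituting $\bB(t)$
for $b(t)$ and acting on $|\Omega\rangle$ maps $\mathcal R$ to $V$. The kernel
is an ideal, so this map is bijective provided that, for some $t$,
\begin{equation}
\langle N-1,\dots,N-1|\,\bB(t)^{(N-1)L}|\Omega\rangle\ne0.
\label{dw}
\end{equation}

We take $t=1/q$ with $q=e^{i\pi/N}$. Then (\ref{weight}) becomes
\[
U_{\alpha\beta}(n)=-2i(-q)^\beta q^{k/2}\sin\frac{\pi k}{2N},\qquad
1\le k=n+n'+1\le2N-1.
\]
In the partition function (\ref{dw}), the sum of the $k$ along each row is
fixed, and the sum of the $\beta$ along column $j$ is $(N-1)j$. Hence all
configurations contribute nonzero terms with the same phase. Configurations
exist, as we may raise one $n_j$ in each row. This proves (\ref{dw}).

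Let $\cP_M$ be the space of polynomials of degree at most $M$, and let
$\cU_M={\rm span}(t,\dots,t^{L+M-1})$. We identify
$f_1\wedge\dots\wedge f_M$ with $\det f_i(x_j)$. What we have shown means that
\[
\Psi(x_1,\dots,x_M)=\prod_{i<j}(x_j-x_i)\,
\langle\chi|\bB(x_1)\cdots\bB(x_M)|\Omega\rangle
\]
gives a bijection between the linear forms $\langle\chi|$ on $V_M$ and those
$\Psi\in\Lambda^M\cU_M$ that obey
\begin{equation}
\Psi(x,\omega x,\dots,\omega^{N-1}x,x_{N+1},\dots,x_M)=0.
\label{wheel}
\end{equation}
This condition is empty for $M<N$.

Now let $M\equiv r$ and let $\tau$ be admissible, so that
$\cD\cP_M\subset\cU_M$ by (\ref{indicial}). For any $\kappa$,
\begin{equation}
\langle\chi|\tau_2(t)=\tau(t)\langle\chi|
\quad\Longleftrightarrow\quad
\cD p\wedge\Psi=0\ \hbox{ for all }p\in\cP_M.
\label{crit}
\end{equation}
Indeed, by (\ref{ABA}), $\langle\chi|[\tau_2(x_0)-\tau(x_0)]v_0$ times the
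Vandermonde product of $x_0,\dots,x_M$ equals
$(\cD p\wedge\Psi)(x_0,\dots,x_M)$ with $p=\prod_{i\ne0}(t-x_i)$. The vectors
$v_0$ span $V_M$, and permuting the $x_i$ gives a basis of $\cP_M$. This proves
both implications.

If $\Psi\ne0$, (\ref{crit}) forces $\dim\cD\cP_M\le M$. Thus for every
eigenvalue on $V_M$, and any $\kappa$, the operator $\cD$ has a nonzero kernel
in $\cP_M$.

\subsection{The difference operator}

From here on $\kappa=\omega^{-Q}$ unless stated otherwise, and $\tau$ is any
admissible polynomial for which $G$ exists. On the values $p(\omega^kt)$,
$k\in\mathbb Z_N$, the operator $\cD$ acts by a cyclic tridiagonal matrix
$\mathsf D(t)$. For $t^N\ne1$, a null vector of $\mathsf D(t)$ is fixed by two
consecutive components. For $t=1$ it is fixed by the component $p(1)$, as we
see by solving rows $0,\dots,N-2$ in turn. Hence the rank of $\mathsf D(t)$ is
at least $N-2$ everywhere, and equals $N-1$ at $t=1$ and generically.

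Consequently the rational solutions of $\cD p=0$ are $G\,\C(z)$. By minimality
$G$ has no nonconstant factor in $\C[z]$, so the polynomial solutions are
$G\,\C[z]$. This also shows that $G(1)\ne0$.

With $w(t)=t^{-c}(1-t)^LG(t)G(t/\omega)$, equation (\ref{D}) can be rewritten as
\begin{equation}
t^{-c}G\,\cD(Gh)=\rho\,w(\omega t)[h(\omega t)-h(t)]-\rho\,w(t)[h(t)-h(t/\omega)].
\label{lap}
\end{equation}
The right hand side telescopes over an orbit. As $\cD\C(t)$ has codimension one
over $\C(z)$, it therefore consists of the $f$ with
\begin{equation}
\lambda_x(f):=\sum_{k=0}^{N-1}(\omega^kx)^{-c}G(\omega^kx)f(\omega^kx)=0
\quad\hbox{identically in }x.
\label{lambda}
\end{equation}

Equation (\ref{lap}) says that, up to diagonal factors, $\mathsf D$ is the
Laplacian of an $N$-cycle with edge weights $w_k=w(\omega^kt)$. By the
matrix-tree theorem each cofactor of that Laplacian is
$\prod_kw_k\sum_kw_k^{-1}$. Removing the diagonal factors, we find
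\begin{gather}
({\rm adj}\,\mathsf D)_{ij}
=N(-\rho)^{N-1}(\omega^jt)^{-c}G(\omega^it)G(\omega^jt)(1-z)^L\zeta,
\label{adj}\\
\zeta:=\frac1N\sum_{k=0}^{N-1}\frac1{w_k}=\frac{\omega^at^{c+d}P(z)}{(1-z)^L}.
\label{zeta}
\end{gather}
The $G(\omega^it)$ have no common zero $t\ne0$, so $P$ has no pole at $z\ne0$.
It has none at $z=0$ either, because $e<N$. Thus $P$ is a polynomial.

Regard $\cD$ as an endomorphism of the free $\C[z^{\pm1}]$-module
$\C[t^{\pm1}]$. Its matrix is conjugate to $\mathsf D(t)$ by a Vandermonde
matrix, which is invertible for $t\ne0$. So its minors of size $N-1$ have
greatest common divisor $P$, and those of size $N-2$ have no common zero. The
Smith normal form then gives the torsion of the cokernel as the cyclic module
\begin{equation}
\Theta:=\frac{\C[t^{\pm1}]\cap\cD\C(t)}{\cD\C[t^{\pm1}]}\cong\C[z^{\pm1}]/(P).
\label{Theta}
\end{equation}

\subsection{The eigenspaces}

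By the remark after (\ref{crit}), $\tau$ can occur only on $V_M$ with
$M=M_0+kN$, $k\ge0$. We let
\[
\cI_M=\cD\cP_M,\qquad \cS_M=\cU_M\cap\cD\C(t),
\]
so that $\dim\cI_M=M-k$. Let $\Upsilon$ be the wedge product of a basis of
$\cI_M$. The solutions of the right hand side of (\ref{crit}) are
$\Psi=\Upsilon\wedge\Phi$ with $\Phi\in\Lambda^k(\cU_M/\cI_M)$. It remains to
impose (\ref{wheel}).

For $k=0$ it holds by Laplace expansion, since $\det\mathsf D(x)=0$. Hence
$\tau$ is an eigenvalue, and it has multiplicity one on $V_{M_0}$.

For $k\ge1$, the space $\cP_M$ takes all sets of values on an orbit
$x,\omega x,\dots,\omega^{N-1}x$. For generic $x$, the span of these $N$
evaluations on $\cU_M$ therefore has a basis
$\lambda_x,\lambda^1,\dots,\lambda^{N-1}$, where $\lambda_x$ vanishes on
$\cI_M$ and the $\lambda^i$ are independent on $\cI_M$. Represent $\Phi$ in a
complement of $\cI_M$ on which the $\lambda^i$ vanish. With $\iota$ denoting
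contraction, (\ref{wheel}) becomes
\[
(\iota_{\lambda^1}\cdots\iota_{\lambda^{N-1}}\Upsilon)\wedge\iota_{\lambda_x}\Phi=0,
\]
which is equivalent to $\iota_{\lambda_x}\Phi=0$. Using (\ref{lambda}), we
conclude that the left eigenvectors on $V_M$ are exactly
\begin{equation}
\Psi=\Upsilon\wedge\Phi,\qquad \Phi\in\Lambda^k(\cS_M/\cI_M).
\label{eigsp}
\end{equation}

\subsection{The Bethe vector}

Let $M=M_0$. We shall show that
\begin{equation}
\cU_{M_0}=\cI_{M_0}\oplus G\,\cU_0.
\label{rigid}
\end{equation}
The dimensions agree. So suppose $\cD p=\delta\,G$ with $p\in\cP_M$ and
$\delta\in\cU_0$. The admissible polynomial $\tau+\epsilon\delta$ has the
operator $\cD_\epsilon=\cD-\epsilon\delta$, and
$\cD_\epsilon(G+\epsilon p)=O(\epsilon^2)$. Hence
$\det\mathsf D_\epsilon=O(\epsilon^2)$.

Complete $G$ to a basis $G,p_1,\dots,p_M$ of $\cP_M$. Then
$\cD_\epsilon p_1\wedge\dots\wedge\cD_\epsilon p_M$ satisfies (\ref{wheel})
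and the right hand side of (\ref{crit}) modulo $\epsilon^2$. Its first two
Taylor coefficients give a left eigenvector $\langle\chi_0|\ne0$ and a form
$\langle\chi_1|$ with
\[
\langle\chi_1|[\tau_2(t)-\tau(t)]=\delta(t)\langle\chi_0|.
\]
By (\ref{herm}), $|\chi_0\rangle$ is a right eigenvector. Applying both sides
to it gives $\delta=0$, which proves (\ref{rigid}).

For $u=\prod_{i=1}^M(\beta_it-\alpha_i)$, let
$|u\rangle=\prod_i\beta_i^L\alpha_i^{-1}\bB(\alpha_i/\beta_i)|\Omega\rangle$.
This is a homogeneous polynomial of degree $L-1$ in each pair
$(\alpha_i,\beta_i)$. For $u=G$ it is (\ref{bethe}), up to a nonzero factor.
We have
\begin{equation}
\Psi\wedge tu\wedge\dots\wedge t^{L-1}u
=\langle\chi|u\rangle\;t\wedge t^2\wedge\dots\wedge t^{L+M-1}.
\label{pair}
\end{equation}
It suffices to check this for $\beta_i=1$ and distinct nonzero $\alpha_i$,
when $\langle\chi|u\rangle=\Psi(\alpha)/\det(\alpha_j^{\,i})$. Both sides then
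depend only on $\Psi$ modulo $u\,\cU_0$, and they agree for
$\Psi=t\wedge\dots\wedge t^M$.

From (\ref{rigid}) and (\ref{pair}) we get $\langle\chi_0|G\rangle\ne0$. If
$\langle\chi|$ has another eigenvalue $\tau'$, then
$\cD'G=(\tau-\tau')G$ is a nonzero element of $G\,\cU_0$ that divides $\Psi$,
so that $\langle\chi|G\rangle=0$. Thus $|G\rangle$ is a nonzero eigenvector,
and part (i) is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Drinfeld Polynomials}

In subsection \ref{ends} we show that $P(0)\ne0$ and $\deg P=m$. In subsection
\ref{dim} this is combined with (\ref{eigsp}) to give the degeneracy. In
subsection \ref{simple} we show that the roots are simple.

\subsection{Behavior at $t=0$ and $t=\infty$\label{ends}}

For a nonzero rational function $p$, let $\ord p$ and $\deg p$ be its leading
exponents in $t$ at $0$ and at $\infty$. We claim
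\begin{align}
\ord p\not\equiv a&\ \Longrightarrow\
\ord\cD p\le\ord p+(a-\ord p)_N,
\label{end0}\\
\deg p\not\equiv\deg G&\ \Longrightarrow\
\deg\cD p\ge L+\deg p-(\deg p-\deg G)_N.
\label{endinf}
\end{align}

For (\ref{end0}), let $j=\ord p$. By (\ref{indicial}) we have $\ord\cD p=j$,
unless $\{j,a\}\equiv\{0,c\}$. In that case $\omega^{-j}t^{-j}\cD\,t^j$ is the
operator of $\omega^{-j}\tau$. This polynomial is admissible in the sector
$(r-j,Q+j)$, with least solution $t^{(a-j)_N}F$. So we may assume $j=0$ and
$a=c>0$. By (\ref{indicial}), $\cD$ induces a map
$\C[[t]]/(t^a)\to t\C[[t]]/(t^{a+1})$. It is onto by (\ref{rigid}), hence
one-to-one, and $\ord\cD p\le a$.

For (\ref{endinf}), the only case not settled by (\ref{indicial}) is
$\{\deg p,\deg G\}\equiv\{r,-Q\}$. Interchanging $r$ and $-Q$ changes neither
$\cD$ nor admissibility, and we may multiply $p$ by a power of $z$. So we may
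assume $\deg p=M_0>\deg G$. By (\ref{rigid}) the induced map
$\cP_{M_0}/\cP_{\deg G}\to\cU_{M_0}/\cU_{\deg G}$ is onto, hence one-to-one.
Terms of $p$ of degree at most $\deg G$ contribute degrees below $L+\deg G$.
Therefore $\deg\cD p\ge L+\deg G$.

Now expand $1/w$ in $1,t,\dots,t^{N-1}$ over $\C(z)$. Its first component is
$\zeta$. Drop it and divide the $t^i$ component by $1-\omega^{-i}$. This gives
a rational $h$ with $h(t)-h(t/\omega)=1/w-\zeta$, and (\ref{lap}) becomes
\[
t^{-c}G\,\cD(Gh)=\rho\,\zeta\,[w(t)-w(\omega t)].
\]
If $\ord w\not\equiv0$, then $\ord h=-\ord w$ and $\ord\cD(Gh)=\ord\zeta+a$, so
(\ref{end0}) gives $\ord\zeta<N-\ord w$. If $\ord w\equiv0$, then simply
$\ord\zeta=-\ord w$. In both cases $\ord\zeta$ is the least multiple of $N$ not
below $c-2a$, which is $c+d$.

In the same way (\ref{endinf}) shows that $\deg\zeta$ is the greatest multiple
of $N$ not above $-\deg w=c-L-2\deg G$, which is $c-L-M_0-K_0$. Comparing with
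(\ref{zeta}) and (\ref{m}), we obtain
\begin{equation}
P(0)\ne0,\qquad \deg_zP=m,\qquad \dim\Theta=m.
\label{degP}
\end{equation}

\subsection{The degeneracy\label{dim}}

For every $M=M_0+kN$, the natural map
\begin{equation}
\cS_M/\cI_M\longrightarrow\Theta
\label{iso}
\end{equation}
is a bijection. To see that it is onto, write an element of $\Theta$ as
$f=\cD p/P$ with $p\in\C[t^{\pm1}]$. We may reduce $p$ modulo $P$ to a
polynomial of degree below $Nm$. Then $f(0)=0$ and $\deg f<L$, so that
$f\in\cS_M$.

To see that it is one-to-one, let $\cD p\in\cU_M$ with $p\in\C[t^{\pm1}]$.
Subtracting multiples of the $z^iG$, we remove from $p$ first all negative
powers congruent to $a$, and then all powers above $M$ congruent to $\deg G$.
If $\ord p<0$ remains, (\ref{indicial}) requires
$\{\ord p,a\}\equiv\{0,c\}$, and (\ref{end0}) gives $\ord\cD p\le0$. If
$\deg p>M$ remains, then $\{\deg p,\deg G\}\equiv\{M,-Q\}$, and
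(\ref{endinf}) gives $\deg\cD p\ge L+M$. Both contradict $\cD p\in\cU_M$, so
$p\in\cP_M$.

Now (\ref{eigsp}), (\ref{degP}) and (\ref{iso}) yield
\begin{equation}
\dim(\cE\cap V_{M_0+kN})=\binom mk,\qquad \dim\cE=2^m.
\label{degen}
\end{equation}

\subsection{Simplicity of the roots\label{simple}}

We let $\kappa=\omega^{-Q}e^{i\epsilon}$ with $\epsilon$ real, so that
$\rho^N=e^{iN\epsilon}$. By Rellich's theorem \cite[ch.~II, \S6]{Kato}, an
analytic hermitian matrix has an analytic orthonormal basis of eigenvectors.
Applying it in turn to the commuting matrices (\ref{herm}), we obtain such a
basis of common eigenvectors $\psi_\epsilon$ of $V_M$. Those $\psi_0$ that lie
in $\cE$ form a basis of $\cE\cap V_M$.

Take one of them, with eigenvalue $\tau_\epsilon$ and operator $\cD_\epsilon$,
and let
\begin{equation}
v_\epsilon(t)=\langle\psi_\epsilon|\bQ_\kappa(t)|\psi_\epsilon\rangle,\qquad
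v_\epsilon(1)=N^L,\qquad \deg v_\epsilon\le(N-1)L-M.
\label{v}
\end{equation}
For any polynomial $u$, equations (\ref{D}) and (\ref{TQtw}) give
\begin{equation}
J(t)-J(\omega t)=v_\epsilon\,\cD_\epsilon u,\qquad
J(t):=(1-t)^L[\rho\,u(t/\omega)v_\epsilon(t)-u(t)v_\epsilon(t/\omega)].
\label{wron}
\end{equation}

We choose $M=M_0+N$. By (\ref{eigsp}), $\langle\psi_0|$ corresponds to
$\Upsilon\wedge f$, and the elements $f$ for the various $\psi_0$ form a basis
of $\Theta$. Write $\cD_\epsilon G=\epsilon g+O(\epsilon^2)$, where
$g\in\cU_{M_0}$. The first order of (\ref{crit}), for $p=G$ and $p=zG$, gives
\begin{equation}
g,\ zg\in\cI_M+\C f.
\label{gzg}
\end{equation}

Suppose $g=0$ in $\Theta$. By (\ref{iso}), $g=-\cD p$ with $p\in\cP_{M_0}$, so
that $u=G+\epsilon p$ has $\cD_\epsilon u=O(\epsilon^2)$. By (\ref{wron}), the
first two Taylor coefficients of $J$ are polynomials in $z$. They are divisible
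by $(1-t)^L$, hence by $(1-z)^L$. But their degree in $t$ is at most $NL-N$, so
they vanish. Thus
\[
\rho\,u(t/\omega)v_\epsilon(t)=u(t)v_\epsilon(t/\omega)+O(\epsilon^2).
\]
The product of these equations over an orbit gives $\rho^N=1+O(\epsilon^2)$,
which is false.

So $g\ne0$ in $\Theta$, and (\ref{gzg}) shows that $f$ is an eigenvector of
multiplication by $z$. That operator is therefore diagonalizable on
$\C[z^{\pm1}]/(P)$, and the roots of $P$ are simple.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transfer Matrix Eigenvectors}

\subsection{Action on the Bethe vector}

We next take $M=M_0$, so that $\psi=\psi_0$ is the normalized Bethe vector.
The kernel of $\cD_\epsilon$ in $\cP_{M_0}$ is nonzero, and at $\epsilon=0$ it
is $\C G$. So we can choose $u=u_\epsilon$ in it with $u_\epsilon\to G$. Now
(\ref{wron}) and $\deg J\le NL$ give $J=C_\epsilon(1-z)^L$ with $C_\epsilon$
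constant. Dividing by $(1-t)^Lu(t)u(t/\omega)$ and summing over an orbit, we
find
\[
(\rho^N-1)\frac{v_\epsilon(t)}{u(t)}=C_\epsilon\sum_{k=1}^N
\frac{\rho^{k-1}(1-z)^L}{(1-\omega^kt)^Lu(\omega^kt)u(\omega^{k-1}t)}.
\]
As $\epsilon\to0$, the sum tends to a nonzero multiple of $t^dP(z)$, by
(\ref{zeta}). So $v_0/G$ is proportional to $t^dP(z)$. With the normalization
in (\ref{v}), this gives
\begin{equation}
\langle\psi|\bT(x,1)|\psi\rangle=v_0(x)=N^Lx^d\,\frac{G(x)P(X)}{G(1)P(1)}.
\label{v0}
\end{equation}

On the other hand, $\bT(x,t/x)\psi$ lies in $\cE$ and has degree at most $M_0$
in $t$. By (\ref{TQ}) its components are annihilated by $\cD$, so they are
multiples of $G(t)$. Setting $t=1$ and using (\ref{TK}), we obtain
\begin{equation}
\bT(x,y)\psi=N^L\,\frac{G(xy)}{G(1)}\,x^{(N-1)L-M_0-\bK}\psi.
\label{column}
\end{equation}
Comparing (\ref{v0}) with (\ref{column}) and using (\ref{m}), we arrive at
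\begin{equation}
\langle\psi|x^{-\bK}|\psi\rangle=x^{-K_0}\prod_{j=1}^m\frac{1-z_j/X}{1-z_j}.
\label{genf}
\end{equation}
Thus the Drinfeld polynomial generates the distribution of $\bK$ in the Bethe
vector.

\subsection{Generators of the $\mathfrak{sl}_2$ algebras}

The $j$th term of $\bK$ changes only $\sigma_j$, so it changes $n_{j-1}+n_j$
by $0$ or $\pm N$. Dually, $n_j$ changes $k_j+k_{j+1}$ by $0$ or $\pm N$. Hence
$A_0=\bM/N$ and $A_1=\bK/N$ obey the Dolan--Grady relations \cite{vGR}
\[
[A_0,[A_0,[A_0,A_1]]]=[A_0,A_1],\qquad [A_1,[A_1,[A_1,A_0]]]=[A_1,A_0].
\]
We use the classification of such pairs \cite{Davies,DaRo}. If they act
irreducibly on a finite-dimensional complex space, then that space is a tensor
product of irreducible $\mathfrak{sl}_2$ modules with spins $\ell_j>0$, and up
to additive constants
\begin{equation}
A_0=\sum_jS^z_j,\qquad A_1=\sum_j(\cos\theta_j\,S^z_j+\sin\theta_j\,S^x_j),
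\qquad\theta_j\in\C,\quad\sin\theta_j\ne0.
\label{davies}
\end{equation}

As $\bM$ and $\bK$ are hermitian, $\cE$ is a sum of irreducible subspaces.
Since $\cE\cap V_{M_0}=\C\psi$, one of them contains $\psi$, as its product of
lowest weight vectors. From (\ref{davies}), the left hand side of (\ref{genf})
is a power of $x$ times
\[
\prod_j\big[\cos^2(\theta_j/2)+X^{-1}\sin^2(\theta_j/2)\big]^{2\ell_j}.
\]
The $m$ roots $z_j$ are simple and nonzero. So there are $m$ factors, each with
$\ell_j=\frac12$, and $z_j=-\tan^2(\theta_j/2)$. The subspace then has
dimension $2^m$, and by (\ref{degen}) it is all of $\cE$.

For real $k'$, the number $(1+2k'\cos\theta_j+k'^2)^{1/2}$ is a difference of
eigenvalues of $A_0+k'A_1$, so it is real. This forces $-1<\cos\theta_j<1$. We
may then take $0<\theta_j<\pi$ and $\xi_j=\tan(\theta_j/2)$. Now
(\ref{davies}) becomes (\ref{MK}), with the constant $K_0$ fixed by
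(\ref{genf}). The matrices (\ref{MK}) are also hermitian for the standard inner
product, which by Schur's lemma is proportional to the given one. This proves
parts (ii) and (iii).

The generators $\bE_j^+=|1\rangle\langle0|_j$ and $\bE^-_j=(\bE_j^+)^\dagger$
can be expressed in local operators. Let $\bK^0$ and $\bK^+$ be the parts of
$\bK/N$ that change $\bM$ by $0$ and $+N$. On $\cE$ we have
$\bK^+=\frac12\sum_j\sin\theta_j\,\bE^+_j$ and
$[\bK^0,\bE^+_j]=\cos\theta_j\,\bE_j^+$, so that
\begin{equation}
\bE^+_j=\frac2{\sin\theta_j}\Bigg(\prod_{i\ne j}
\frac{{\rm ad}\,\bK^0-\cos\theta_i}{\cos\theta_j-\cos\theta_i}\Bigg)\bK^+,
\qquad \cos\theta_j=\frac{1+z_j}{1-z_j}.
\label{E}
\end{equation}

\subsection{Factorization of the transfer matrix}

Take $(x,y)$ generic, with $k'$ given by (\ref{curve}) and
$\gamma^N=(1-X)/(Y-1)$. Direct substitution gives
\begin{equation}
R_j\begin{pmatrix}1&0\\0&\gamma^N\end{pmatrix}
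=X+\frac{1-X}{k'}\,(\pi_j+k'\pi'_j).
\label{pencil}
\end{equation}
By (\ref{TH}) and (\ref{pencil}), both sides of (\ref{product}) commute with
$\bM+k'\bK$ after multiplication on the right by $\gamma^{\bM}$. They agree on
$\psi$ by (\ref{column}), since $R_j|0\rangle=X^{1-\pi'_j}|0\rangle$.

The eigenvalues of $\pi_j+k'\pi'_j$ are $\frac12(1+k'\pm\varepsilon_j)$, with
$\varepsilon_j^2=1+2k'\cos\theta_j+k'^2$. As the $\varepsilon_j$ have distinct
branch points in $k'$, the spectrum of $\bM+k'\bK$ on $\cE$ is simple for
generic $k'$. Also, $\psi$ has a nonzero component along each eigenvector,
because $k'\xi_j\ne0$. So $\psi$ is a cyclic vector, and the two sides agree on
$\cE$. Both are polynomials in $x$ and $y$, which proves part (iv).

\subsection{The complete set of eigenvectors}

Consider the homogeneous model with real $k'\ne0,\pm1$, and write
$1+k'e^{i\theta_j}=\varepsilon_je^{i\varphi_j}$ with $\varepsilon_j>0$. For
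each $G$ and each subset $W$ of $\{1,\dots,m\}$ we let
\begin{equation}
|G,W\rangle=\prod_{j=1}^m\exp\big[\tfrac12\varphi_j(\bE^-_j-\bE^+_j)\big]
\prod_{i\in W}\bE^+_i\,|G\rangle.
\label{vectors}
\end{equation}
By the theorem these vectors form an orthogonal basis of the sector $(r,Q)$.
By (\ref{pencil}) they are eigenvectors of $\bT\gamma^{\bM}$, with eigenvalues
\begin{equation}
N^L\gamma^{M_0}x^d\,\frac{G(xy)}{G(1)}
\prod_{j=1}^m\Big[1+(1-X)\frac{1-k'+s_j\varepsilon_j}{2k'}\Big],
\label{values}
\end{equation}
where $s_j=1$ for $j\in W$ and $s_j=-1$ otherwise. As a function on the
rapidity curve, (\ref{values}) determines $\tau$ through (\ref{TQ}), and hence
$G$. It then determines $W$, since the $\varepsilon_j$ are distinct. Therefore
\emph{the joint spectrum of the transfer matrices is simple in every sector
$(r,Q)$}.

For alternating rapidities $p\ne p'$, the left hand side of (\ref{pencil}) is
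linear in $\mu_q^{-N}$. Up to a constant and a rescaling of $\bE_j^\pm$, it is
the $2\times2$ matrix treated in section 4.3 of \cite{APsu4}, with $z_j$ in
place of $z_{j,Q}$. The rotations $\mathcal R_j$ and $\mathcal S_j$ given there
thus apply to every $\cE$, with $|G\rangle$ replacing $|\Omega\rangle$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum Loop Subalgebra}

We can now find how the generators of \cite{APsu4} act on the whole space. For
general $L$, the divided powers (IV.55) have the nonzero elements
\begin{equation}
\begin{split}
\langle n''|\bfB_1^{(k)}|n'\rangle
&=\prod_j\sfactor{n''_j}{n'_j}\omega^{(n'_j+1)\sum_{i<j}k_i},\\
\langle n'|\bfC_0^{(k)}|n''\rangle
&=\prod_j\sfactor{n''_j}{n'_j}\omega^{(n'_j+1)\sum_{i>j}k_i},
\end{split}
\label{divided}
\end{equation}
where $k_i=n''_i-n'_i\ge0$, $\sum k_i=k$, and the brackets are Gaussian
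binomials in $\omega$. Complex conjugation multiplies the $j$th binomial by
$\omega^{-n'_jk_j}$. Hence, as maps into $\cH_r$,
$\bfC_0^{(k)}=\omega^{k(r+L-1)}\bfB_1^{(k)\dagger}$.

Let $Q'=(-c)_N$, which equals $Q$ in the setting of \cite{APsu4}. In Appendix B
we show that
\begin{equation}
\bT(x,0)=\mathbf F\sum_{\ell\ge0}(-1)^\ell x^{\ell N+Q'}\,\bfB_1^{(\ell N+Q')},
\qquad \mathbf F^\dagger\mathbf F=N^{L+1},
\label{Tx0}
\end{equation}
with a constant matrix $\mathbf F:\cH_{r+Q'}\to\cH_r$.

We compare this with (\ref{product}). If $a>0$, then $\bT(x,0)$ vanishes on
$\cE$. If $a=0$, then $d=Q'$, and at $Y=0$
\[
R_j=\frac{\xi_j}{1+\xi_j^2}\begin{pmatrix}\xi_j&-1\\1&\xi_j\end{pmatrix}
\big(1-X\xi_j^{-1}\bE_j^+\big),
\]
in which the first matrix is a multiple of a rotation. We equate powers of $x$
and use the orthogonality of different eigenspaces. With
$\bJ=\sum_j\xi_j^{-1}\bE^+_j$, we find on $\cE$
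\begin{equation}
\omega^{-Q'(r+L-1)}\,\bfC_0^{(kN+Q')}\bfB_1^{(\ell N+Q')}
=\Gamma\,\frac{(\bJ^\dagger)^k\bJ^\ell}{k!\,\ell!},\qquad
\Gamma=\delta_{a,0}\,\frac{N^{L-1}P(0)}{|G(1)|^2P(1)}.
\label{loop}
\end{equation}

In particular, the generators $\mathbf x^-_{1,Q}$ and $\mathbf x^+_{0,Q}$ of
(IV.88) are a common multiple of $\Gamma\bJ$ and $\Gamma\bJ^\dagger$. The Serre
relations (IV.90), first proved in \cite{APserre}, follow at once. Moreover
$[[\bJ,\bJ^\dagger],\bE_j^\pm]=\pm2\xi_j^{-2}\bE^\pm_j$, with distinct $\xi_j$.
So the loop subalgebra acts irreducibly on every eigenspace with $a=0$, and as
zero on all the others. The operators (\ref{E}) are available in both cases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Outlook}

The eigenspaces of the superintegrable $\tau_2$ model correspond one-to-one to
the admissible $\tau$ for which (\ref{D}) has a polynomial solution. Each is
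generated from the Bethe vector (\ref{bethe}) by the $m$ operators (\ref{E}).
On it the chiral Potts transfer matrix is (\ref{product}), and all $N^{L-1}$
eigenvectors of a sector of the homogeneous model are given by
(\ref{vectors}).

Equation (\ref{degen}) also counts solutions of the Bethe equations. For
example, let $r=Q=0$, let $L$ be a multiple of $N$, and let $m_0=(N-1)L/N$.
The number $\nu_k$ of solutions $F$ of degree $kN$ is then fixed by
\[
\sum_k\nu_k\,z^k(1+z)^{m_0-2k}=\sum_kz^k\dim V_{kN}.
\]

The Bethe roots themselves are not given in closed form, and we have not
computed matrix elements of spin operators between different eigenspaces. An
Onsager symmetry has recently been constructed for the spin-$\frac12$ XXZ chain
at roots of unity \cite{VMY}. It would be interesting to carry the present
method over to that model, where (\ref{wheel}) has to be replaced by other
conditions.

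%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Identities (\ref{TQ}) and (\ref{TQtw})}

We use Baxter's triangularization method, by which relations like (\ref{TQ})
were found in \cite{BS,BBP}. On functions of the spins, let
\[
(\tau_2\Psi)(\sigma)=\sum_{\alpha\in\{0,1\}^L}
\prod_{j=1}^LU_{\alpha_j\alpha_{j+1}}(n_j)\,\Psi(\sigma+\alpha),\qquad
\alpha_{L+1}=\alpha_1.
\]
On $\kappa^{\sigma_1}\psi(n)$ this is (\ref{tau2}). With
$s_j=\omega^{\sigma_j}$, the weight (\ref{weight}) is the row
$(1,-\omega s_jt^{1-\alpha})$ times the column
$((-\omega t)^\beta,(-1)^\beta/s_{j+1})$. For
$\Psi=\prod_jf_j(\sigma_j)$ we therefore have
\[
\tau_2\Psi={\rm tr}\big[\mathsf L_1\cdots\mathsf L_L\,{\rm diag}(1,\omega^r)\big],
\qquad
\mathsf L_j=\begin{pmatrix}f-\omega tf^+&-\omega ts_j(f-\omega f^+)\\
(f-f^+)/s_j&\omega(f^+-tf)\end{pmatrix},
\]
where $f=f_j(\sigma_j)$ and $f^+=f_j(\sigma_j+1)$.

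Fix spins $\eta$ with differences $n'$, and let $t=xy$,
$u=\omega^{\eta_j-\sigma_j}$ and $v=\omega^{-n'_j}u$. With
$g_j=\left(\begin{smallmatrix}1&x\omega^{\eta_j}\\0&1\end{smallmatrix}\right)$,
the trace is unchanged by
$\mathsf L_j\to\mathsf L'=g_j^{-1}\mathsf L_jg_{j+1}$. For
$f_j(\sigma_j)=\phi_{n'_j}(u;x,y)$ we find from (\ref{phi})
\begin{align}
\mathsf L'_{12}&=xs_j[(\omega y-u)(\omega-xv)f^+-(\omega y-v)(1-xu)f]=0,
\nonumber\\
\mathsf L'_{11}&=(1-xu)f-x(\omega y-u)f^+=(1-t)\,\phi_{n'_j}(u;x/\omega,y),
\label{local}\\
\mathsf L'_{22}&=(\omega-xv)f^+-x(\omega y-v)f
=\omega(1-\omega t)\,\phi_{n'_j}(u/\omega;\omega x,y).
\nonumber
\end{align}
Consequently,
\begin{equation}
\tau_2(t)\Psi_{x,y}(\sigma)
=\omega^{r+L}(1-\omega t)^L\Psi_{\omega x,y}(\sigma+1)
+(1-t)^L\Psi_{x/\omega,y}(\sigma).
\label{TQx}
\end{equation}
The map $\Psi\mapsto\sum_i\kappa^{-i}\Psi(\sigma+i)$ commutes with $\tau_2$. It
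takes $\Psi_{x,y}$ to $\kappa^{\sigma_1-\eta_1}\langle n|\bT|n'\rangle$, so that
\begin{equation}
\tau_2(t)\bT(x,y)=\rho(1-\omega t)^L\bT(\omega x,y)+(1-t)^L\bT(x/\omega,y).
\label{TQx2}
\end{equation}
From $\phi_n(u/\omega;\omega x,y/\omega)=\omega^{-n-1}\phi_n(u;x,y)$ we get
$\bT(x,\omega y)=\rho\,\bT(\omega x,y)$, and (\ref{TQ}) follows.

For (\ref{TQtw}) we take integer spins, with differences between $0$ and $N-1$
adding up to $M$. We set $y=1$, and replace $f_j(\sigma_j)$ by zero unless
$0\le\sigma_j-\eta_j\le N-1$. This can affect (\ref{local}) only when exactly
one of $f$ and $f^+$ is cut off. There $u=\omega$, so that $\omega y-u=0$, and
the first line gives $(\omega y-v)f=0$. Then $\mathsf L'_{12}$ still vanishes,
both sides of the second line involve only the point $\sigma_j$, and both sides
of the third involve only $\sigma_j+1$. So (\ref{local}) and (\ref{TQx}) hold
for the cut-off functions. Summing over $i\in\mathbb Z$ with any $\kappa$ now
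gives (\ref{TQtw}) in place of (\ref{TQx2}).

\section{Identity (\ref{Tx0})}

The Gaussian binomial theorem gives
\[
\phi_n(u;x,0)=(-1)^n\omega^{-n(n+1)/2}\sum_{k=0}^{N-1-n}
\sfactor{n+k}{n}\omega^{-nk}x^ku^{n+k+1}.
\]
We insert this in (\ref{T}), with index $k_j$ at site $j$, and let
$n''_j=n'_j+k_j$. We write $N_j=\sum_{i<j}n_i$, and similarly $N'_j$ and
$N''_j$. We also let $M'=\sum n'_j$, $k=\sum k_j$ and $M''=M'+k$.

Since $h_j\equiv h_1-N_j+N'_j$, the sum over $h_1$ gives a factor $N$ and
restricts $k$ to the values $\ell N+Q'$. The remaining exponent of $\omega$ is
\begin{multline*}
\sum_j\big[(n''_j+1)(N_j-N'_j)-\tfrac12n'_j(n'_j+1)-n'_jk_j\big]\\
=-\tfrac12M'(M'+1)-kM'+\sum_j(n'_j+1)(N''_j-N'_j)
+\sum_j\big[(n''_j+1)N_j-N''_j\big].
\end{multline*}
The first sum on the right is the exponent for $\bfB_1^{(k)}$ in
(\ref{divided}). The phase $\vartheta(M)=(-1)^M\omega^{-M(M+1)/2}$ changes sign
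under $M\to M+N$, so that $\vartheta(M')=(-1)^\ell\vartheta(M''-Q')$. This
gives the expansion in (\ref{Tx0}), with
\[
\langle n|\mathbf F|n''\rangle=N\omega^{-Q'r}\,\vartheta(M''-Q')\,
\omega^{\sum_j[(n''_j+1)N_j-N''_j]}.
\]
The rows are labeled by $(N_2,\dots,N_L)$ and the columns by
$(n''_2,\dots,n''_L)$, both in $\mathbb Z_N^{L-1}$. Up to phases of rows and
columns, $\mathbf F$ is $N$ times the Fourier matrix of that group. Hence
$\mathbf F^\dagger\mathbf F=N^{L+1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{BPA} Baxter R J, Perk J H H and Au-Yang H 1988
New solutions of the star-triangle relations for the chiral Potts model
\textit{Phys. Lett.} A \textbf{128} 138--42

\bibitem{vGR} von Gehlen G and Rittenberg V 1985
$Z_n$-symmetric quantum chains with an infinite set of conserved charges and
$Z_n$ zero modes \textit{Nucl. Phys.} B \textbf{257} 351--70

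\bibitem{AMP} Albertini G, McCoy B M and Perk J H H 1989
Eigenvalue spectrum of the superintegrable chiral Potts model
\textit{Adv. Stud. Pure Math.} \textbf{19} 1--55

\bibitem{Bax89} Baxter R J 1989
Superintegrable chiral Potts model: Thermodynamic properties, an ``inverse''
model, and a simple associated Hamiltonian
\textit{J. Stat. Phys.} \textbf{57} 1--39

\bibitem{Bax93} Baxter R J 1993
Chiral Potts model with skewed boundary conditions
\textit{J. Stat. Phys.} \textbf{73} 461--95

\bibitem{Tara} Tarasov V O 1990
Transfer matrix of the superintegrable chiral Potts model. Bethe ansatz
spectrum \textit{Phys. Lett.} A \textbf{147} 487--90

\bibitem{BS} Bazhanov V V and Stroganov Yu G 1990
Chiral Potts model as a descendant of the six-vertex model
\textit{J. Stat. Phys.} \textbf{59} 799--817

\bibitem{BBP} Baxter R J, Bazhanov V V and Perk J H H 1990
Functional relations for transfer matrices of the chiral Potts model
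\textit{Int. J. Mod. Phys.} B \textbf{4} 803--70

\bibitem{APsu2} Au-Yang H and Perk J H H 2009
Eigenvectors in the superintegrable model II: Ground state sector
\textit{J. Phys. A: Math. Theor.} \textbf{42} 375208

\bibitem{APsu4} Au-Yang H and Perk J H H 2011
Quantum loop subalgebra and eigenvectors of the superintegrable chiral Potts
transfer matrices \textit{J. Phys. A: Math. Theor.} \textbf{44} 025205
(arXiv:0907.0362)

\bibitem{APserre} Au-Yang H and Perk J H H 2012
Serre relations in the superintegrable model
\textit{Preprint} arXiv:1210.5803

\bibitem{APcsos} Au-Yang H and Perk J H H 2015
CSOS models descending from chiral Potts models: Degeneracy of the eigenspace
and loop algebra \textit{Preprint} arXiv:1511.08523

\bibitem{NiDe} Nishino A and Deguchi T 2008
An algebraic derivation of the eigenspaces associated with an Ising-like
spectrum of the superintegrable chiral Potts model
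\textit{J. Stat. Phys.} \textbf{133} 587--615

\bibitem{Roan05} Roan S S 2005
The Onsager algebra symmetry of $\tau^{(j)}$-matrices in the superintegrable
chiral Potts model \textit{Preprint} arXiv:cond-mat/0505698

\bibitem{Roan10} Roan S S 2010
Eigenvectors of an arbitrary Onsager sector in superintegrable
$\tau^{(2)}$-model and chiral Potts model \textit{Preprint} arXiv:1003.3621

\bibitem{DKM} Dasmahapatra S, Kedem R and McCoy B M 1993
Spectrum and completeness of the three-state superintegrable chiral Potts model
\textit{Nucl. Phys.} B \textbf{396} 506--40

\bibitem{BeSl} Belliard S and Slavnov N A 2019
Why scalar products in the algebraic Bethe ansatz have determinant
representation \textit{J. High Energy Phys.} JHEP10(2019)103
(arXiv:1908.00032)

\bibitem{MTV} Mukhin E, Tarasov V and Varchenko A 2009
Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum
\textit{Commun. Math. Phys.} \textbf{288} 1--42

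\bibitem{PrSt} Pronko G P and Stroganov Yu G 1999
Bethe equations `on the wrong side of the equator'
\textit{J. Phys. A: Math. Gen.} \textbf{32} 2333--40

\bibitem{MLP} Miao Y, Lamers J and Pasquier V 2021
On the Q operator and the spectrum of the XXZ model at root of unity
\textit{SciPost Phys.} \textbf{11} 067

\bibitem{Eis} Eisenbud D 1995
\textit{Commutative Algebra with a View Toward Algebraic Geometry}
(New York: Springer)

\bibitem{Kato} Kato T 1976
\textit{Perturbation Theory for Linear Operators} 2nd edn (Berlin: Springer)

\bibitem{Davies} Davies B 1990
Onsager's algebra and superintegrability
\textit{J. Phys. A: Math. Gen.} \textbf{23} 2245--61

\bibitem{DaRo} Date E and Roan S S 2000
The structure of quotients of the Onsager algebra by closed ideals
\textit{J. Phys. A: Math. Gen.} \textbf{33} 3275--96

\bibitem{VMY} Vernier E, Miao Y and Yamazaki M 2026
Lattice non-invertible symmetry from non-commuting transfer matrices
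\textit{Preprint} arXiv:2606.25660

\end{thebibliography}
\end{document}
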